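\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Aut}{Aut}

\title[Extremal metrics on projective bundles by averaging]
{On extremal metrics on projective bundles: a proof by averaging}
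\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the projectivization of a sum of projectively flat bundles over a
curve. Jubert and Yin proved that a K\"ahler class on $Y$ contains an extremal
metric exactly when a simplex $\Delta$ is uniformly K-stable for certain
weights, one of which may vanish on $\partial\Delta$. We give a short proof of
their theorem.

By averaging convex functions, we show that the stability of $\Delta$ is
equivalent to that of the full moment simplex of the fiber, on which the weight
is positive. The known toric existence theorem then applies as it stands, and
the same averaging shows that its solution is compatible. The converse follows
from an integral formula for the Donaldson--Futaki functional, without a
compactness argument for convex functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

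\subsection{Background}
Calabi \cite{Cal82} asked which K\"ahler classes contain an \emph{extremal
metric}, that is, a K\"ahler metric whose scalar curvature is a Killing
potential. For toric manifolds the answer is a condition on the convex
functions of the moment polytope. This condition, uniform K-stability, goes
back to Donaldson \cite{Don02}. Its necessity is due to Chen--Li--Sheng
\cite{CLS}, and its sufficiency follows from \cite{Don02,ZZ} and the theorems of
Chen--Cheng and He \cite{CC,He}. Di Nezza, Jubert and Lahdili \cite{DJL} extended
the existence theorem to positive log-concave weights.

\smallskip
For projective bundles over a compact curve $C$, the work of Apostolov--Keller
\cite{AK} leads one to the manifolds
\begin{equation}\label{e:Y}
Y=\PP(E_0\oplus\dots\oplus E_\ell)\longrightarrow C,\qquad \ell\geq1,
\end{equation}
where each $E_j$ is a projectively flat Hermitian bundle. Apostolov, Calderbank,
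Gauduchon and T{\o}nnesen-Friedman treated the case $\ell=1$ in \cite{ACGT08}.
In \cite{ACGT11} they conjectured that, in general, existence is governed by a
weighted polytope and extremal metrics are \emph{compatible}, meaning that they
come from the generalized Calabi construction. Jubert \cite{Jub23} proved this,
with uniform stability, for sums of line bundles. The case of arbitrary ranks is
the main theorem of Jubert and Yin \cite{JY}, completed by \cite{Jub26}.

\subsection{Main results and strategy of proof}
Write $\mathrm g$ for the genus of $C$, and $d_j$ and $\mu(E_j)$ for the rank and
slope of $E_j$. Put $n+1=\sum_jd_j$, so that the fiber of $Y$ is $X=\PP^n$. Up to
scale, every K\"ahler class on $Y$ is of the form
\[
[\omega_Y]=2\pi\big(c_1(\mathcal O(1))+c\,[X]\big),\qquad
c\in\R,\quad c>\max_j\mu(E_j),
\]
see \cite[Lemma 3.3]{AK}. The torus $\T\cong(S^1)^\ell$ which rotates the summands
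has moment polytope
$\Delta=\{x\in\R_{\geq0}^{\ell+1}\mid x_0+\dots+x_\ell=1\}$. On $\Delta$ consider
\begin{equation}\label{e:weights}
\begin{aligned}
p&=\prod_jx_j^{d_j-1}, &\qquad \bar p&=c-\sum_j\mu(E_j)x_j,\\
\hat w&=\ell_\ext-\frac{4(1-\mathrm g)}{\bar p}, &
\bar w&=\hat w-\sum_j\frac{2d_j(d_j-1)}{x_j},
\end{aligned}
\end{equation}
where $\ell_\ext$ is the extremal affine function of $[\omega_Y]$. Our purpose is
to give a simpler proof of the following statement.

\begin{theoremA}[Jubert--Yin \cite{JY}]\label{t:A}
The class $[\omega_Y]$ contains an extremal metric if and only if $\Delta$ is
$(p\bar p,\bar w)$-uniformly K-stable. Every extremal metric in $[\omega_Y]$ is
compatible.
\end{theoremA}

The construction of compatible metrics depends on a choice of splitting and of
Hermitian metrics, and $\Aut_0(Y)$ permutes these choices. The last assertion
therefore necessarily refers to a suitable choice, see Section~\ref{s:end}.

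The obstacle in Theorem \ref{t:A} is that $p$ vanishes on a facet of $\Delta$ as
soon as some $d_j\geq2$, so that \cite{DJL} does not apply to $\Delta$. In
\cite{JY} this is overcome by proving coercivity of a weighted Mabuchi energy on
the compatible metrics of $X$, and then running the continuity method again
inside that subspace. The converse is taken from \cite{Jub26}, where it rests on
a compactness theorem for convex functions with degenerate weights.

We avoid both steps. Let $\hD$ be the moment simplex of $X$ for its full
$n$-dimensional torus. It projects onto $\Delta$, and we regard functions on
$\Delta$ as functions on $\hD$. The following result about convex functions
replaces the continuity method.

\begin{theoremA}\label{t:B}
Let $v>0$ and $w$ be smooth functions on $\Delta$, and put
$\tilde w=w-\sum_j2d_j(d_j-1)/x_j$.
\begin{enumerate}
\item $\Delta$ is $(pv,\tilde w)$-uniformly K-stable if and only if $\hD$ is
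$(v,w)$-uniformly K-stable.
\item Every solution of the $(v,w)$-Abreu equation on $\hD$ is induced, up to an
affine function, by a solution of the $(pv,\tilde w)$-Abreu equation on $\Delta$.
\end{enumerate}
\end{theoremA}

Both parts come from one identity, Proposition \ref{p:identity}, which compares
a function on $\hD$ with its average over the fibers of $\hD\to\Delta$. As
$\bar p$ is positive and affine, the toric existence theorem applies to $\hD$,
and Theorem \ref{t:B} turns its solution into an extremal metric on $Y$. For the
converse, we write the Donaldson--Futaki functional of $f$ as the integral of
$\Hess f$ against a given extremal metric, which need not be compatible. The
uniform bound holds because any two metrics on $Y$ are comparable.

\smallskip
No result of \cite{JY} or \cite{Jub26} is used. We quote the toric existence
theorem for positive weights (Theorem \ref{t:toric}), whose ingredients are also
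inputs of \cite{JY}, and the standard facts recalled in
Section~\ref{s:review}. Several ideas have earlier sources. Huang \cite{Hua}
averaged symplectic potentials over a factor to split extremal metrics on
products of toric manifolds, and our proof of Theorem \ref{t:B}(2) combines this
idea with the convexity behind Guan's uniqueness theorem \cite{Guan}. Rewriting
the Donaldson--Futaki functional with a radial derivative is a device of
\cite{ZZ}, see also \cite{DJ}. Rewriting it with a Hessian is the starting point
of \cite{Don02,CLS,Jub26}. For functions pulled back from $\Delta$, Proposition
\ref{p:identity} is in \cite{JY}. What we add is its remainder term for general
functions, and the use of that term.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{s:review} fixes notation and states the results that we quote.
\item Section \ref{s:average} contains the averaging identity and the proof of
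Theorem \ref{t:B}.
\item Section \ref{s:proof} proves the two implications of Theorem \ref{t:A} and
the compatibility of extremal metrics.
\end{itemize}

\section{Review on weighted K-stability and compatible metrics}\label{s:review}

\subsection{Weighted K-stability of a simplex}
Let $\Sigma=\{y\in\R^d_{\geq0}\mid\sum_ay_a=1\}$. Omitting one of the $y_a$ gives
affine coordinates on $\Sigma$ and a Lebesgue measure $dy$, which is a unit mass
if $d=1$. Each facet is a simplex of the same kind, and $d\sigma$ denotes its
Lebesgue measure. Functions in $C^\infty(\Sigma)$ are smooth up to the boundary.

Let $v\in C^\infty(\Sigma)$ be positive in the interior, and let $w$ be such that
$vw\in C^\infty(\Sigma)$. For a continuous function $f$, set
\[
\F^\Sigma_{v,w}(f)=2\int_{\partial\Sigma}fv\,d\sigma-\int_\Sigma fwv\,dy,\qquad
\|f\|_{J_v}=\inf_{\eta}\int_\Sigma(f-\eta)\,v\,dy,
\]
where $\eta$ runs over the affine functions with $\eta\leq f$.

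\begin{define}
The simplex $\Sigma$ is \emph{$(v,w)$-uniformly K-stable} if there is $\lambda>0$
such that $\F^\Sigma_{v,w}(f)\geq\lambda\|f\|_{J_v}$ for all continuous convex
functions $f$ which are smooth in the interior.
\end{define}

This inequality forces $\F^\Sigma_{v,w}$ to vanish on affine functions. Its two
sides are continuous for the uniform norm. By dilating and mollifying, it is
thus enough to test it on convex $f\in C^\infty(\Sigma)$.

Let $b$ be the barycenter of $v\,dy$. Then $\int\eta v=\eta(b)\int v$ for affine
$\eta$. For convex $f$ the infimum above is therefore attained by the tangent
function at $b$, and
\begin{equation}\label{e:J}
\|f\|_{J_v}=\int_\Sigma\big(f-f(b)\big)\,v\,dy .
\end{equation}
In particular $\|f\|_{J_v}$ is the weighted $L^1$-norm of $f$ normalized at $b$,
so our definition agrees with that of \cite{Jub23,DJL} when $v>0$ on $\Sigma$.

\subsection{The weighted Abreu equation}
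Put $u_\Sigma=\frac12\sum_ay_a\log y_a$. The space $\Sp(\Sigma)$ of
\emph{symplectic potentials} consists of the functions $u$ such that
$u-u_\Sigma\in C^\infty(\Sigma)$ and the restriction of $u$ to the interior of
each face, including $\Sigma$ itself, has positive definite Hessian. The matrix
$H^u=(\Hess u)^{-1}$ is smooth on $\Sigma$ and annihilates the conormal along
each facet. For $f,v\in C^\infty(\Sigma)$ one has Donaldson's integration by parts
formula (\cite[Lemma 3.3.5]{Don02}, \cite[Section 7]{Jub23})
\begin{equation}\label{e:ibp}
\int_\Sigma\langle H^u,\Hess f\rangle\,v\,dy
=2\int_{\partial\Sigma}fv\,d\sigma+\int_\Sigma f\sum_{r,s}(vH^u_{rs})_{,rs}\,dy .
\end{equation}
It is linear in $v$, so no positivity of $v$ is needed. The
\emph{$(v,w)$-Abreu equation} for $u\in\Sp(\Sigma)$ is
\[
-\sum_{r,s}(vH^u_{rs})_{,rs}=vw .
\]
By \eqref{e:ibp}, a solution satisfies
\begin{equation}\label{e:weak}
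\F^\Sigma_{v,w}(f)=\int_\Sigma\langle H^u,\Hess f\rangle\,v\,dy
\qquad\text{for all }f\in C^\infty(\Sigma).
\end{equation}

\begin{theorem}[{\cite[Corollary 1.4]{DJL}}]\label{t:toric}
Let $v,w\in C^\infty(\Sigma)$, with $v$ log-concave and positive on the closed
simplex. If $\Sigma$ is $(v,w)$-uniformly K-stable, then the $(v,w)$-Abreu
equation has a solution in $\Sp(\Sigma)$.
\end{theorem}

The case that we need is also contained in \cite[Theorem 3]{Jub23}, see
Remark~\ref{r:published}. We will use one computation with the Fubini--Study
matrix $H_\Sigma:=H^{u_\Sigma}$.

\begin{lemma}\label{l:simplex}
Let $k_a\geq1$ be integers, $k=\sum_ak_a$, $q=\prod_ay_a^{k_a-1}$ and
$b_q=(k_a/k)_a$. For $f\in C^\infty(\Sigma)$,
\begin{equation}\label{e:radial}
\int_\Sigma\langle H_\Sigma,\Hess f\rangle\,q\,dy
=2k\int_\Sigma df_y(y-b_q)\,q\,dy .
\end{equation}
If $f$ is convex, this quantity is at least $2k\|f\|_{J_q}$. Moreover,
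\begin{equation}\label{e:FS}
2\int_{\partial\Sigma}f\,d\sigma
=2d(d-1)\int_\Sigma f\,dy+\int_\Sigma\langle H_\Sigma,\Hess f\rangle\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We have $(H_\Sigma)_{rs}=2(y_r\delta_{rs}-y_ry_s)$, whence
\[
\sum_s\big(q\,(H_\Sigma)_{rs}\big)_{,s}=2(k_r-ky_r)\,q .
\]
One integration by parts gives \eqref{e:radial}. There is no boundary term,
since $H_\Sigma$ annihilates the conormals. Taking $f$ affine shows that $b_q$ is
the barycenter of $q\,dy$. The lower bound then follows from
$df_y(y-b_q)\geq f(y)-f(b_q)$ and \eqref{e:J}. For $q=1$ the displayed formula
gives $\sum_{r,s}(H_\Sigma)_{rs,rs}=-2d(d-1)$, and \eqref{e:ibp} becomes
\eqref{e:FS}.
\end{proof}

\subsection{Compatible K\"ahler metrics}\label{s:compatible}
Let $\omega_C$ be a metric on $C$ of area $2\pi$ and constant scalar curvature
$4(1-\mathrm g)$. Let $h_j$ be a Hermitian metric on $E_j$ with curvature
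$-i\mu(E_j)\,\omega_C\otimes\mathrm{Id}$, and $\omega_j$ the fiberwise
Fubini--Study form of $\PP(E_j)$. For a $\T$-invariant K\"ahler metric
$\omega\in[\omega_Y]$, let $m_\omega$ be its moment map with image $\Delta$. Let
$G_\omega=\big(g_\omega(\xi_r,\xi_s)\big)$ be the Gram matrix of the generators
$\xi_1,\dots,\xi_\ell$ of $\T$, and $dV_\omega$ the volume form.

Take $u\in\Sp(\Delta)$. At a point $[\zeta_0:\dots:\zeta_\ell]\in Y$ with all
$\zeta_j\neq0$, put $t_j=\log|\zeta_j|_{h_j}$ and define $x\in\Delta$ by
$\partial u/\partial x_r=t_r-t_0$ for $1\leq r\leq\ell$. The form
\[
\omega_u=\bar p(x)\,\omega_C+\sum_jx_j\omega_j
+\sum_{r=1}^\ell dx_r\wedge d^c(t_r-t_0)
\]
extends to a $\T$-invariant K\"ahler metric in $[\omega_Y]$. These are the
\emph{compatible} metrics of \cite{ACGT04} and \cite[Section 3]{ACGT11}. By these
references, $m_{\omega_u}=x$ and $G_{\omega_u}=H^u(x)$. The push-forward of
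$dV_{\omega_u}$ to $\Delta$ is $\kappa\,p\bar p\,dx$ for a constant $\kappa>0$, and
\begin{equation}\label{e:scal}
\Scal(\omega_u)=\frac{4(1-\mathrm g)}{\bar p}+\sum_j\frac{2d_j(d_j-1)}{x_j}
-\frac1{p\bar p}\sum_{r,s}(p\bar p\,H^u_{rs})_{,rs}.
\end{equation}

We also recall three facts about general metrics in $[\omega_Y]$.
\begin{enumerate}
\item[(F1)] An extremal metric is invariant under a maximal torus of the reduced
automorphism group \cite{Cal85}, and these tori are conjugate. For one of them,
which contains $\T$, the extremal vector field lies in the Lie algebra of $\T$
\cite[Proposition 1]{ACGT11}. This is why $\ell_\ext$ is a function on $\Delta$.
Thus any extremal metric has a pull-back $\omega\in[\omega_Y]$ which is
$\T$-invariant and satisfies $\Scal(\omega)=\ell_\ext(m_\omega)$.

\item[(F2)] For $f\in C^\infty(\Delta)$, the number
\[
I_f=\int_Y\Big(f(m_\omega)\Scal(\omega)
+\big\langle G_\omega,(\Hess f)(m_\omega)\big\rangle\Big)\,dV_\omega
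\]
is the same for all $\T$-invariant K\"ahler metrics $\omega\in[\omega_Y]$. This
is the invariance of the total weighted scalar curvature
\cite[Lemma 2]{Lah}, whose Laplacian term integrates to zero. It is stated there
for $f>0$, and extends by linearity.

\item[(F3)] Two extremal metrics in the same class differ by an element of
$\Aut_0(Y)$ \cite{BB}.
\end{enumerate}

\section{Averaging over the fibers of the moment simplex}\label{s:average}

In this section $v$, $w$ and $\tilde w$ are as in Theorem \ref{t:B}. We abbreviate
$\hat\F=\F^{\hD}_{v,w}$ and $\F=\F^\Delta_{pv,\tilde w}$.

\subsection{Product coordinates}
The simplex $\hD$ lies in $\R^{d_0}\times\dots\times\R^{d_\ell}$, with coordinates
$z=(z_{j,a})$, and its projection to $\Delta$ is given by $x_j=\sum_az_{j,a}$. Let
$\Delta_j$ be the simplex in $\R^{d_j}$, and write $u_j=u_{\Delta_j}$ and
$H_j=H_{\Delta_j}$. Let $B=\prod_j\Delta_j$, with volume $V$ and barycenter $o$.
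The map
\[
\Delta\times B\longrightarrow\hD,\qquad
(x,y)\longmapsto z=(x_0y_0,\dots,x_\ell y_\ell)
\]
is a diffeomorphism between the interiors. We write $f(x,y)$ for the value of
$f$ at the image of $(x,y)$. The essential property of this map is that it is
\emph{affine in $x$ for fixed $y$, and affine in $y$ for fixed $x$}. Scaling in
each factor $\R^{d_j}$ gives
\begin{equation}\label{e:jac}
dz=p(x)\,dx\,dy .
\end{equation}
For $f\in C^\infty(\hD)$ define functions on the interior of $\Delta$ by
\[
Af=\frac1V\int_Bf(\cdot,y)\,dy,\qquad
R_jf=\frac1V\int_B\langle H_j,\Hess_{y_j}f\rangle\,dy,\qquad
Rf=\sum_{d_j\geq2}\frac{R_jf}{x_j}.
\]
The functions $Af$, $R_jf$ and $p\,Rf$ extend smoothly to $\Delta$.

\subsection{The averaging identity}

\begin{prop}\label{p:identity}
For every $f\in C^\infty(\hD)$,
\begin{equation}\label{e:identity}
\frac1V\,\hat\F(f)=\F(Af)+\int_\Delta Rf\;pv\,dx .
\end{equation}
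\end{prop}

\begin{proof}
By \eqref{e:jac}, $\int_{\hD}fwv\,dz=V\int_\Delta(Af)\,w\,pv\,dx$. To compute the
boundary term, apply \eqref{e:jac} to the facet $\{z_{j,a}=0\}$, which is a
simplex of the same type with $d_j$ lowered by one.

If $d_j=1$, this facet is parametrized by $\{x_j=0\}\times B$, with measure
$p\,d\sigma(x)\,dy$. Since $p$ vanishes on the remaining facets of $\Delta$, the
total contribution of these $j$ to $2\int_{\partial\hD}fv\,d\sigma$ is
$2V\int_{\partial\Delta}(Af)\,pv\,d\sigma$.

If $d_j\geq2$, the facet is parametrized by $\Delta\times\{y_{j,a}=0\}$, with
measure $(p/x_j)\,dx\,d\sigma(y)$. Sum over $a$ and use \eqref{e:FS} in the
variable $y_j$. The contribution of this $j$ is
\[
V\int_\Delta\big(2d_j(d_j-1)\,Af+R_jf\big)\,\frac{pv}{x_j}\,dx .
\]
Adding these terms gives \eqref{e:identity}.
\end{proof}

\begin{lemma}\label{l:convex}
If $f\in C^\infty(\hD)$ is convex, then $Af$ is convex and
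\[
f(\cdot,o)\leq Af\leq f(\cdot,o)+\tfrac14Rf .
\]
In particular $Rf\geq0$.
\end{lemma}

\begin{proof}
The function $f(x,y)$ is convex in $x$ and in $y$ separately. Hence $Af$ is
convex, $R_jf\geq0$, and the first inequality is Jensen's. Applying
\eqref{e:radial} with $q=1$ in each variable $y_j$, we get
\[
Af-f(\cdot,o)\leq\frac1V\int_B(d_yf)(y-o)\,dy
=\sum_{d_j\geq2}\frac{R_jf}{2d_j}\leq\frac14Rf ,
\]
where the last step uses $2d_j\geq4\geq4x_j$.
\end{proof}

\subsection{Stability of the full simplex}

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
Let $b$ be the barycenter of $pv\,dx$ on $\Delta$. By \eqref{e:jac}, the barycenter
of $v\,dz$ on $\hD$ is the point $(b,o)$. If $f$ is a convex function of $x$ alone,
\eqref{e:identity} and \eqref{e:J} give $\hat\F(f)=V\F(f)$ and
$\|f\|_{J_v}=V\|f\|_{J_{pv}}$. So the stability of $\hD$ implies that of $\Delta$.

Conversely, suppose that $\Delta$ is stable with constant $\lambda$, and let
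$f\in C^\infty(\hD)$ be convex. By \eqref{e:identity}, $\hat\F$ vanishes on affine
functions. We may therefore assume that $f(b,o)=0$, and then
\[
\|f\|_{J_v}=VM,\qquad\text{where }M=\int_\Delta(Af)\,pv\,dx .
\]
For $x\in\Delta$ put $x'=(x+b)/2$. Convexity of $f(\cdot,o)$ gives
$f(x',o)\leq\frac12f(x,o)$. Using both inequalities of Lemma \ref{l:convex}, we
obtain
\begin{equation}\label{e:half}
Af(x')\leq\tfrac12Af(x)+\tfrac14Rf(x').
\end{equation}
We integrate this against $pv(x)\,dx$. The mean of $x'$ is $b$, so by Jensen's
inequality and \eqref{e:J} the integral of the left side is at least
\[
Af(b)\int_\Delta pv\,dx=M-\|Af\|_{J_{pv}} .
\]
Since $x_j\leq2x_j'$ and $p$ has degree $n-\ell$, we have
$pv(x)\,dx\leq K\,pv(x')\,dx'$ with $K=2^n\max v/\min v$. As $Rf\geq0$, the
integral of the right side of \eqref{e:half} is at most
$\frac12M+\frac K4\int_\Delta Rf\,pv\,dx$. Consequently
\[
M\leq2\|Af\|_{J_{pv}}+\frac K2\int_\Delta Rf\;pv\,dx
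\leq\max\Big(\frac2\lambda,\frac K2\Big)\,\frac{\hat\F(f)}V ,
\]
by the stability of $\Delta$ and \eqref{e:identity}. Thus $\hD$ is stable with
constant $\min(\lambda/2,\,2/K)$.
\end{proof}

\subsection{Symmetry of solutions}
The next proposition is the precise form of Theorem \ref{t:B}(2).

\begin{prop}\label{p:symmetry}
Let $\hat u\in\Sp(\hD)$ solve the $(v,w)$-Abreu equation. Then, up to an affine
function, $\hat u=u(x)+\sum_jx_ju_j(y_j)$, where $u\in\Sp(\Delta)$ solves the
$(pv,\tilde w)$-Abreu equation.
\end{prop}

\begin{proof}
Write $\hat u=u_{\hD}+\phi$ with $\phi\in C^\infty(\hD)$, and note that
$u_{\hD}=u_\Delta(x)+\sum_jx_ju_j(y_j)$. Set
\[
u=u_\Delta+A\phi,\qquad U=u_{\hD}+A\phi=u(x)+\sum_jx_ju_j(y_j),\qquad f=\hat u-U .
\]
Then $f=\phi-A\phi$ is smooth on $\hD$ and $Af=0$. We must show that $f$ is
affine.

Below, $\Hess$ without a subscript is the Hessian for the affine structure of
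the simplex on which the function lives. At an interior point of $\hD$, split
the tangent space into the $x$-directions and the $y_j$-directions. As the
coordinate map is separately affine, the diagonal blocks of $\Hess$ are $\Hess_x$
and $\Hess_{y_j}$. In particular $\Hess u$, which is the average of
$\Hess_x\hat u$ over $B$, is positive definite. Substituting
$dz_{j,a}=y_{j,a}\,dx_j+x_j\,dy_{j,a}$ in
$\Hess u_{\hD}=\frac12\sum dz_{j,a}^2/z_{j,a}$, the mixed terms cancel because
$\sum_ady_{j,a}=0$. Hence $\Hess U$ is block diagonal and positive definite, with
inverse
\begin{equation}\label{e:block}
H^U=H^u\oplus\bigoplus_{d_j\geq2}x_j^{-1}H_j .
\end{equation}

Let $a_1,\dots,a_n>0$ be the eigenvalues of $\Hess\hat u$ relative to $\Hess U$.
Then
\[
\langle H^U,\Hess f\rangle=\sum_i(a_i-1),\qquad
\langle H^{\hat u},\Hess f\rangle=\sum_i(1-a_i^{-1}).
\]
By \eqref{e:block}, the average over $B$ of the first function is
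$\langle H^u,\Hess Af\rangle+Rf=Rf$. This function is bounded below, so Fubini's
theorem applies. Using \eqref{e:identity} with $Af=0$, and then \eqref{e:weak},
we find
\[
\int_{\hD}\langle H^U,\Hess f\rangle\,v\,dz=V\int_\Delta Rf\;pv\,dx=\hat\F(f)
=\int_{\hD}\langle H^{\hat u},\Hess f\rangle\,v\,dz .
\]
Therefore $\int_{\hD}\sum_i(a_i+a_i^{-1}-2)\,v\,dz=0$. All the $a_i$ equal $1$,
and $f$ is affine.

It follows that $U\in\Sp(\hD)$ and $H^U=H^{\hat u}$. Fixing $y$ at a vertex of $B$
identifies $\Delta$ with a face of $\hD$ on which $U$ restricts to $u$, so
$u\in\Sp(\Delta)$. Finally, let $h$ be smooth with compact support in the
interior of $\Delta$. By \eqref{e:block}, \eqref{e:weak} and \eqref{e:identity},
\[
\int_\Delta\langle H^u,\Hess h\rangle\,pv\,dx=\frac1V\hat\F(h)=\F(h)
=-\int_\Delta h\,\tilde w\,pv\,dx .
\]
This is the $(pv,\tilde w)$-Abreu equation for $u$.
\end{proof}

\section{Extremal metrics on projective bundles}\label{s:proof}

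We now take $(v,w)=(\bar p,\hat w)$, so that $\tilde w=\bar w$ and
$\F=\F^\Delta_{p\bar p,\bar w}$.

\subsection{Stability implies existence}

\begin{prop}\label{p:existence}
If $\Delta$ is $(p\bar p,\bar w)$-uniformly K-stable, then $[\omega_Y]$ contains a
compatible extremal metric.
\end{prop}

\begin{proof}
By Theorem \ref{t:B}(1), $\hD$ is $(\bar p,\hat w)$-uniformly K-stable. The weight
$\bar p$ is affine and positive on $\hD$, hence log-concave, and $\hat w$ is
smooth. Theorem \ref{t:toric} gives a solution of the $(\bar p,\hat w)$-Abreu
equation on $\hD$. Proposition \ref{p:symmetry} then gives a solution
$u\in\Sp(\Delta)$ of the $(p\bar p,\bar w)$-Abreu equation. By \eqref{e:scal} and
\eqref{e:weights}, $\Scal(\omega_u)=\ell_\ext(x)$, which is a Killing potential.
\end{proof}

\begin{remark}\label{r:published}
In this proof Theorem \ref{t:toric} can be replaced by \cite[Theorem 3]{Jub23},
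which relies only on the unweighted theory of \cite{CC,He}. Choose an integer
$N\geq1$ such that all $N\mu(E_j)$ are integers. If $\mathrm g=0$, the slopes are
integers and we take $N=1$. Let $\mathcal L_j$ be line bundles of degrees
$N\mu(E_j)$ on a curve of genus $1+N(\mathrm g-1)$. Then
$\PP(\oplus_j\mathcal L_j^{\oplus d_j})$ is a semisimple principal toric fibration
with polytope $\hD$. In the class with parameter $Nc$ its weights are
$(N\bar p,\hat w)$, and the factor $N$ affects neither stability nor the equation.
\end{remark}

\subsection{Existence implies stability}

\begin{prop}\label{p:necessity}
If $[\omega_Y]$ contains an extremal metric, then $\Delta$ is
$(p\bar p,\bar w)$-uniformly K-stable.
\end{prop}

\begin{proof}
By (F1) there is a $\T$-invariant $\omega\in[\omega_Y]$ with
$\Scal(\omega)=\ell_\ext(m_\omega)$. Let $\omega_0$ be the compatible metric with
potential $u_\Delta$. The equivariant Moser lemma gives a $\T$-equivariant
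diffeomorphism $\Phi$ of $Y$ with $\Phi^*\omega=\omega_0$. Then
$m_\omega\circ\Phi=m_{\omega_0}$, as both are moment maps of $\omega_0$ with image
$\Delta$. Since $Y$ is compact, $\Phi^*g_\omega\geq\varepsilon g_{\omega_0}$ for
some $\varepsilon>0$. Evaluating on the generators of $\T$, we get
\begin{equation}\label{e:compare}
G_\omega\circ\Phi\geq\varepsilon\,H_\Delta(m_{\omega_0}).
\end{equation}

Let $f\in C^\infty(\Delta)$. We compute the invariant $I_f$ of (F2) twice. At
$\omega_0$, formulas \eqref{e:scal} and \eqref{e:ibp} give
\[
\frac{I_f}\kappa=2\int_{\partial\Delta}f\,p\bar p\,d\sigma
+\int_\Delta f\,(\ell_\ext-\bar w)\,p\bar p\,dx
=\F(f)+\int_\Delta f\,\ell_\ext\,p\bar p\,dx .
\]
At $\omega$, the first term of $I_f$ equals
$\kappa\int_\Delta f\,\ell_\ext\,p\bar p\,dx$, as one sees by pulling back by
$\Phi$. Hence
\[
\F(f)=\frac1\kappa\int_Y\big\langle G_\omega,(\Hess f)(m_\omega)\big\rangle\,dV_\omega .
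\]
Now let $f$ be convex. By \eqref{e:compare} and Lemma \ref{l:simplex} with $q=p$,
\begin{align*}
\F(f)&\geq\varepsilon\int_\Delta\langle H_\Delta,\Hess f\rangle\,p\bar p\,dx\\
&\geq2(n+1)\,\varepsilon\,(\min\bar p)\,\|f\|_{J_p}
\geq2(n+1)\,\varepsilon\,\frac{\min\bar p}{\max\bar p}\,\|f\|_{J_{p\bar p}} .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}\label{s:end}
Propositions \ref{p:existence} and \ref{p:necessity} prove the equivalence. If
$\omega\in[\omega_Y]$ is extremal, together they provide a compatible extremal
metric $\omega_u$ in the same class. By (F3), $\omega=\gamma^*\omega_u$ for some
$\gamma\in\Aut_0(Y)$.

Such a $\gamma$ preserves the ruling and covers an automorphism $\gamma_C$ of $C$.
It is thus induced by an isomorphism $E\cong\gamma_C^*E\otimes\mathcal N$, where
$E=\oplus_jE_j$ and $\mathcal N$ is a line bundle of degree zero, to which we give
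a flat metric. Pulling back the splitting, the $h_j$ and $\omega_C$ produces data
as in Section \ref{s:compatible}, with the same ranks and slopes. For these data
$\omega$ is the compatible metric with potential $u$. \qed

\end{document}
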